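\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\by}{\bar y}
\newcommand{\be}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\step}[1]{\par\noindent{\sc Step #1:}}

\begin{document}
\title[Car-following models with inertia and delay]{Car-following models with inertia and delay:\\ uniform stability, LWR limit, and convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\rightskip .85cm \leftskip .85cm \parindent 0pt
\begin{footnotesize}
Car-following models with inertia or reaction time, such as those of Bando and Newell, are expected to obey the LWR conservation law at large scales. The available proofs require a reaction fast enough for a comparison principle to hold, which is strictly stronger than linear stability. We reach the linear stability threshold, for general second-order laws and general delay kernels. We show that a linearly stable, genuinely nonlinear uniform flow is nonlinearly stable in the supremum norm, uniformly in time and in the number of vehicles. We then prove convergence to the entropy solution across weak shocks, with an error $O(\ee|\log\ee|)$ on the trajectories. Shocks of any strength are covered for the Bando and Newell models as long as the headways stay in the stable, genuinely nonlinear range. Two counter-examples show that the limit fails beyond the threshold, and that it can fail below the threshold if the speed law has an inflection point.
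\par\end{footnotesize}}

\section{Introduction}
Consider a line of vehicles at positions $x_n(t)$, $n\in\Z$, with headways $y_n:=x_{n+1}-x_n$ and speeds $v_n:=x_n'$. The optimal velocity model of Bando et al.~\cite{Bando} and the delay model of Newell~\cite{Newell} are, respectively,
\be\label{e:BN}
\tau v_n'=V(y_n)-v_n\qquad\text{and}\qquad v_n(t)=V(y_n(t-\tau)).
\eq
Here $V$ is the preferred speed at a given headway and $\tau>0$ is a reaction time. As $\ee\to0^+$, the rescaled positions $\ee x_{\lfloor z/\ee\rfloor}(t/\ee)$ formally converge to a solution of
\be\label{e:HJ}
\partial_tX=V(\partial_zX),\qquad X(0,\cdot)=X_0 .
\eq
This is the Lagrangian form of the LWR model~\cite{LW,R}. Indeed, if $X$ is the viscosity solution and $\inf X_0'>0$, then the density defined by $\rho(t,X(t,z))=1/\partial_zX(t,z)$ is the entropy solution of $\partial_t\rho+\partial_x[\rho V(1/\rho)]=0$, see~\cite{Wagner}.

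For $\tau=0$ the limit is well understood, see for instance Di Francesco and Rosini~\cite{DFR} and, for drivers who watch several vehicles, Holden and Risebro~\cite{HR}. For $\tau>0$, Forcadel and Salazar~\cite{FS} proved convergence for Bando's model when $4\tau\sup V'\le1$. Firozaly~\cite{Fir} did so for Newell's model when $e\tau\sup V'<1$, and gave a counter-example for a larger delay. Both proofs use comparison principles, and both thresholds mark the point where the linear response of a driver starts to oscillate. On the other hand, it has been known since~\cite{CHM,Bando} that uniform flow remains linearly stable as long as $2\tau V'<1$. To our knowledge, the validity of the LWR limit in the intermediate range has remained open. The same is true of the underlying problem of \emph{string stability}~\cite{SH} in the supremum norm: can a small, non-localized disturbance grow along an arbitrarily long line of drivers, each of whom overshoots? For other recent work on second-order models we refer to~\cite{CGK,MP}.

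We answer both questions near every genuinely nonlinear state, for a class of models much larger than~\eqref{e:BN}. We let drivers react to a downstream average of the headways,
\be\label{e:w}
w_n:=\sum_{j=0}^{J-1}\eta_jy_{n+j},\qquad \eta_0>\dots>\eta_{J-1}>\eta_J=0,\qquad\sum_j\eta_j=1 .
\eq
The classical case is $J=1$, where $w_n=y_n$. The motion is governed either by an acceleration law or by a law with memory:
\begin{align}
v_n'&=f(w_n,w_n',v_n),\tag{A}\label{A}\\
v_n(t)&=\int_{[0,+\infty[}V(w_n(t-s))\,\kappa(ds).\tag{M}\label{M}
\end{align}
The functions $f$ and $V$ are globally Lipschitz continuous. We fix a compact interval $I=[p_-,p_+]$ near which $V$ is $C^2$. In case~\eqref{A} we assume that $f$ vanishes on the curve $\{(p,0,V(p)):p\in I\}$, is $C^2$ near it, and satisfies $\partial_3f<0$ on it. On this curve we set $\tau(p):=-1/\partial_3f$ and $b(p):=\partial_2f$. In case~\eqref{M}, $\kappa$ is a probability measure with a finite exponential moment, $\tau$ is its mean, and $b:=0$. Our hypotheses are genuine nonlinearity,
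\be\label{e:gnl}
V'>0\quad\text{and}\quad V''\ne0\qquad\text{on }I,
\eq
and stability,
\be\label{e:stab}
2\eta_0\,\tau\,(V'-b)<1\qquad\text{on }I.
\eq
For $J=1$, \eqref{e:stab} is exactly the strict form of the linear string stability criterion, see~\cite{CHM,Wilson}. Up to a modification of $f$ away from equilibrium, \eqref{A} includes the full velocity difference model~\cite{JWZ}, the Bando--follow-the-leader model~\cite{CGK} and the intelligent driver model~\cite{THH}. Both laws in~\eqref{e:BN} are of type~\eqref{M}, with $\kappa=\tau^{-1}e^{-s/\tau}ds$ and with $\kappa$ the Dirac mass at $\tau$, respectively.

Besides the initial positions, we prescribe bounded initial speeds in case~\eqref{A} and a bounded Borel history $w_n(t)$, $t<0$, in case~\eqref{M}. We measure their distance from equilibrium by
\[
\Delta:=\sup_n|v_n(0)-V(w_n(0))|\ \text{ in case \eqref{A}},\qquad
\Delta:=\sup_{n,\ t<0}|w_n(t)-w_n(0)|\ \text{ in case \eqref{M}}.
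\]
We call a solution \emph{confined on $[0,T]$} if $w_n(t)\in I$ for all $n$ and all $t\le T$, history included. In case~\eqref{A} we also require $|v_n-V(w_n)|+|w_n'|\le\delta_1$, where $\delta_1>0$ is a constant fixed in Lemma~\ref{l:ent}. Our first result says that confinement alone forces the LWR behavior.

\begin{theorem}\label{t:cmp}
Assume~\eqref{e:w}, \eqref{e:gnl} and~\eqref{e:stab}. Let $X$ be the viscosity solution of~\eqref{e:HJ}, where $X_0$ is Lipschitz continuous with $X_0'\in I$, and let $x_n(0)=X_0(n)$. If the solution of~\eqref{A} or~\eqref{M} is confined on $[0,T]$, then
\be\label{e:cmp}
|x_n(t)-X(t,n)|\le C\log(2+t)\qquad\text{for all }n\in\Z,\ t\in[0,T],
\eq
where $C$ depends only on the model and on $I$.
\end{theorem}

There is no maximum principle, so confinement is not automatic. Our main stability result provides it for all times.

\begin{theorem}\label{t:stab}
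Assume~\eqref{e:w}, \eqref{e:gnl} and~\eqref{e:stab}, and let $\by$ be an interior point of $I$. There are $\delta_0,C>0$ with the following property. If $0<\delta\le\delta_0$, $\sup_n|y_n(0)-\by|\le\delta$ and $\Delta\le\delta$, then the solution is confined for all times and
\be\label{e:linf}
|y_n(t)-\by|+|v_n(t)-V(\by)|\le C\delta^{1/5}\qquad\text{for all }n\in\Z,\ t\ge0 .
\eq
\end{theorem}

The perturbation need not decay or have bounded variation. In particular, the theorem applies to ring roads, with constants independent of the number of vehicles, and it excludes collisions if $\by>0$ and $\delta$ is small. For the original choice $V(y)=\tanh(y-2)+\tanh2$, $\tau=1$ of~\cite{Bando}, it covers every $\by$ with $\cosh^2(\by-2)>2$, that is, every strictly stable uniform flow.

The proof is local in space and time. It therefore gives the LWR limit for data of large amplitude too, provided that the jumps of the limit are small.

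\begin{theorem}\label{t:conv}
Assume~\eqref{e:w}, \eqref{e:gnl} and~\eqref{e:stab}, and let $I'$ be a compact interval in the interior of $I$. There are $\delta_0,C>0$ with the following property. Let $X$ be the viscosity solution of~\eqref{e:HJ}, with $X_0$ Lipschitz continuous and $X_0'\in I'$. Suppose that, for some $T,\varrho>0$,
\be\label{e:weak}
\operatorname*{ess\,osc}_{Q\cap([0,T]\times\R)}\partial_zX\le\delta_0\qquad\text{for every square $Q$ of side $\varrho$.}
\eq
Let $x^\ee$ solve~\eqref{A} or~\eqref{M} with $x^\ee_n(0)=\ee^{-1}X_0(\ee n)$ and $\Delta\le\delta_0$. Then, for all small $\ee$,
\be\label{e:rate}
\sup_n|\ee x^\ee_n(t/\ee)-X(t,\ee n)|\le C\ee\log(2+t/\ee)\qquad\text{for all }t\in[0,T].
\eq
Moreover, $y^\ee_{\lfloor z/\ee\rfloor}(t/\ee)\to\partial_zX(t,z)$ in $L^1_{\rm loc}([0,T]\times\R)$.
\end{theorem}

If $p_->0$, \eqref{e:rate} implies that the empirical measures of the vehicles converge to the entropy solution $\rho$ of the LWR model. Condition~\eqref{e:weak} allows shocks, and it holds for every $T$ if the oscillation of $X_0'$ is at most $\delta_0$. The rate has the same form as that of the vanishing viscosity limit for uniformly convex Hamiltonians~\cite{CD}.

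To treat the case $J>1$ we use an idea that Colombo, Crippa, Marconi and Spinolo~\cite{CCMS}, building on~\cite{CCDKP}, developed for nonlocal conservation laws with instantaneous reaction; see~\cite{CDH,KP} for later results in that setting. They write the entropy balance for the downstream average instead of the density, and the monotonicity of the kernel then gives a sign to the leading remainder. We do the same for $w_n$; for $J=1$ this is the usual entropy balance of the upwind scheme. The resulting dissipation pays for the entropy created by inertia or delay as long as~\eqref{e:stab} holds (Lemma~\ref{l:ent}). The bookkeeping uses quadratic storage functions, as is customary in the $L^2$ theory of string stability.

This yields a single entropy inequality and no total variation bound. That one entropy suffices for exact solutions of a convex conservation law is due to Panov~\cite{Panov} and to De Lellis, Otto and Westdickenberg~\cite{DOW}. From~\cite{DOW} we borrow the idea of testing the inequality with a function of the potential, here of the positions. We combine it with an exponential weight of Hopf--Cole type and with the relative entropy method~\cite{Daf}, and obtain a Riccati inequality (Proposition~\ref{p:ric}). It gives one side of~\eqref{e:cmp}; the other side follows from an averaging argument modeled on Moser's~\cite{Moser}. An iteration over scales in the spirit of~\cite{AL}, followed by a second use of the Riccati inequality, gives~\eqref{e:linf}.

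Our last result concerns the role of the two hypotheses.

\begin{theorem}\label{t:cex}
\begin{itemize}
\item[i)] Consider either model in~\eqref{e:BN}. Let $V$ be $C^2$ near $\by$, with $V''(\by)\neq0$ and $2\tau V'(\by)>1$. For every $\delta>0$ there are $v_*\ne V(\by)$ and a solution, defined for all $t\in\R$, such that $|y_n(t)-\by|\le\delta$ and $x_n(t)-\by n-v_*t$ is bounded. In particular, the limit of the rescaled positions does not solve~\eqref{e:HJ}.
\item[ii)] Consider Newell's model with $V(y)=\tanh(y-2)+\tanh2$ and $\tau=\frac56\log\frac95$, so that $2\tau\sup V'<1$. There is a solution with bounded positive headways whose rescaled headways converge to a shock that is not entropy admissible.
\end{itemize}
\end{theorem}

The waves used here are of known types. Those in i) arise from a Hopf bifurcation, compare~\cite{GSW}. The one in ii) belongs to the family of exact solutions of Tutiya and Kanai~\cite{TK}; see~\cite{BW} for related numerical observations. We do not treat equality in~\eqref{e:stab}, and we do not prove confinement across strong shocks. Below their smaller thresholds, the results of~\cite{FS,Fir} need neither weak shocks nor concavity.

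\subsection*{Paper outline}
The entropy inequality is derived in \S\ref{s:p}. The four theorems are proved in \S\S\ref{s:cmp}--\ref{s:cex}, in the order in which they are stated.

\subsection*{Notation}
\begin{itemize}
\item $c,C$: positive constants, which may change from line to line and depend only on the model and on $I$ (in \S\S\ref{s:stab}--\ref{s:conv} also on $I'$). Any further dependence is shown by a subscript.
\item $O(a)$: a quantity whose modulus is at most $Ca$.
\item $L:=\max_IV'$, and $\mu_j:=\eta_{j-1}-\eta_j>0$ for $1\le j\le J$. Thus $\sum_j\mu_j=\eta_0$.
\item Relations involving time derivatives are meant for a.e.\ $t$.
\end{itemize}

\section{Preliminary results}\label{s:p}
Picard iteration in $\ell^\infty(\Z)$ gives a unique global solution. The headways, and in case~\eqref{A} the speeds, are continuous in $t\geq0$ with values in $\ell^\infty$. The substitution $x_n\mapsto-x_n$ replaces $V(p)$ by $-V(-p)$ and preserves~\eqref{e:stab}. Since the sign of the headways plays no role, \emph{in \S\S\ref{s:p}--\ref{s:conv} we assume that $V''<0$ on $I$.}

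If $X_0'\in I$, the viscosity solution of~\eqref{e:HJ} is given by the Hopf--Lax formula
\be\label{e:HL}
X(t,z)=S_tX_0(z):=\min_{p\in I}\big\{X_0(z+tV'(p))+t[V(p)-pV'(p)]\big\}.
\eq
We recall the following facts from~\cite[\S\S3.3--3.4, 10.3]{Evans}. The function $X$ is Lipschitz continuous and solves~\eqref{e:HJ} a.e. Its slope $\partial_zX$ stays in every closed interval containing the values of $X_0'$, and $\partial_{zz}X\le C/t$. The map $S_t$ does not increase uniform distances.

We set $\xi_n:=\sum_j\eta_jx_{n+j}$ and denote by $\xi(t,z)$ the piecewise affine interpolation in $z$. Then
\be\label{e:id}
\xi_{n+1}-\xi_n=w_n,\qquad\xi_n'=\sum_{j=0}^{J-1}\eta_jv_{n+j},\qquad w_n'=\sum_{j=1}^J\mu_j(v_{n+j}-v_n).
\eq
Since $(1-s)\sum_j\eta_js^j=\sum_j\mu_j(1-s^j)$ and $\mu_1>0$, the polynomial $\sum_j\eta_js^j$ has no zeros in the closed unit disc. The Taylor coefficients $\nu_j$ of its reciprocal therefore satisfy
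\be\label{e:inv}
y_n=\sum_{j\ge0}\nu_jw_{n+j},\qquad\sum_j|\nu_j|<\infty,\qquad\sum_j\nu_j=1 .
\eq
In particular, $|x_n-\xi_n|\le C$ for confined solutions.

The relative entropy and its flux are
\[
H(w,p):=\int_p^w[V(s)-V(p)]\,ds,\qquad q_n(p):=\frac12\sum_{j=0}^{J-1}\eta_j[v_{n+j}-V(p)]^2 .
\]
By~\eqref{e:gnl}, $c(w-p)^2\le H(w,p)\le C(w-p)^2$ for $w,p\in I$.

\begin{lemma}\label{l:ent}
There are $\delta_1,\lambda>0$ such that the following holds for every solution confined on $[0,T]$. There are Lipschitz functions $m_n:[0,T]\to[0,C]$, with $m_n(0)\le C\Delta^2$, such that
\be\label{e:ent}
[V(w_n)-V(p)]w_n'+m_n'\le q_{n+1}(p)-q_n(p)-cD_n+C\Delta^2e^{-\lambda t}\qquad\text{for all }p\in I,
\eq
where
\[
D_n:=m_n+\sum_{j=0}^J[v_{n+j}-V(w_n)]^2 .
\]
In case~\eqref{A}, $m_n\ge c[v_n-V(w_n)]^2$. Moreover, for each $p\in I$ there are Lipschitz functions $A_n(t)$ with
\be\label{e:corr}
v_n-V(w_n)=A_n'+O\big(|w_n-p|\sqrt{D_n}+D_n\big),\qquad A_n=O\big(|w_n-p|+\sqrt{D_n}+e^{-\lambda t}\big).
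\eq
\end{lemma}

\begin{proof}
{\sc Step 1:} the dissipation. By~\eqref{e:id} and a summation by parts in $j$,
\[
[v_n-V(p)]w_n'=q_{n+1}(p)-q_n(p)-\frac12\sum_{j=1}^J\mu_j(v_{n+j}-v_n)^2 .
\]
By the Cauchy--Schwarz inequality, the last sum is at least $(w_n')^2/\eta_0$. We drop the index $n$ and set $a:=V(w)-v$. To prove~\eqref{e:ent} it is then enough to find $m$ with
\be\label{e:store}
aw'+m'\le\Big(\frac1{2\eta_0}-c\Big)(w')^2-c(a^2+m)+C\Delta^2e^{-\lambda t}.
\eq
\step2 case~\eqref{A}. Let $\alpha:=V'-b$. Expanding $f$ at $(w,0,V(w))$ gives
\be\label{e:a}
a'=\alpha(w)w'-\frac a{\tau(w)}+O\big(a^2+(w')^2\big).
\eq
We claim that there is a smooth function $P>0$ on $I$ with
\be\label{e:P}
\eta_0\tau(1+P\alpha)^2<2P .
\eq
At a given point, \eqref{e:stab} shows that $P=1/|\alpha|$ works if $\alpha\neq0$, and any large $P$ works if $\alpha=0$. The condition is open, and it is convex in $P$, so a partition of unity proves the claim. With $m:=P(w)a^2/2$ we get
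\[
aw'+m'=(1+P\alpha)aw'-\frac P\tau a^2+O\big(\delta_1[a^2+(w')^2]\big).
\]
By~\eqref{e:P}, the quadratic form $(1+P\alpha)aw'-Pa^2/\tau-(w')^2/(2\eta_0)$ is negative definite, uniformly on $I$. Hence~\eqref{e:store} holds if $\delta_1$ is small. Freezing the coefficients of~\eqref{e:a} at $p$ gives~\eqref{e:corr} with $A:=\tau(p)[a-\alpha(p)(w-p)]$.
\step3 case~\eqref{M}. The tail $K(s):=\kappa(]s,+\infty[)$ has integral $\tau$, and $K(s)\le Ce^{-2\lambda s}$ for small $\lambda$. By Fubini's theorem,
\[
a(t)=\int_0^tK(s)(V\circ w)'(t-s)\,ds+\int_{]t,+\infty[}[V(w(0))-V(w(t-s))]\,\kappa(ds).
\]
With $G(t):=\int_0^tK(s)w'(t-s)^2ds$ we infer
\be\label{e:aG}
|a|\le L\sqrt{\tau G}+L\Delta K(t),\qquad aw'\le\frac L2\big[\tau(w')^2+G\big]+L\Delta K(t)|w'| .
\eq
We set
\[
K_\lambda(s):=\int_s^{\infty}e^{\lambda(s'-s)}K(s')\,ds',\qquad m(t):=\Big(\frac L2+\lambda\Big)\int_0^tK_\lambda(s)w'(t-s)^2ds .
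\]
Then $m'=(L/2+\lambda)[K_\lambda(0)(w')^2-G]-\lambda m$, and so
\[
aw'+m'\le\Big[\frac{L\tau}2+\Big(\frac L2+\lambda\Big)K_\lambda(0)\Big](w')^2-\lambda(G+m)+L\Delta K(t)|w'| .
\]
As $\lambda\to0^+$ the bracket tends to $L\tau$, which is less than $1/(2\eta_0)$ by~\eqref{e:stab}. We fix a small $\lambda$. Young's inequality and the first bound in~\eqref{e:aG} now give~\eqref{e:store}.

Finally, let $g:=V(w)-V(p)$ and $A(t):=-\int_0^\infty K(s)g(t-s)\,ds$. Then $A'=v-V(w)$. Fubini's theorem and the Cauchy--Schwarz inequality give
\[
|A+\tau g|\le L\int_0^tK_\lambda(s)|w'(t-s)|\,ds+Ce^{-\lambda t}\le C\big(\sqrt m+e^{-\lambda t}\big),
\]
which proves~\eqref{e:corr}.
\end{proof}

A confined solution restarted at a later time is again confined, with $\Delta\le C$. We may therefore apply the lemma from any initial time.

\section{Proof of Theorem~\ref{t:cmp}}\label{s:cmp}
We show that every solution confined on $[0,t_2]$ satisfies
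\be\label{e:log}
\|\xi(t_2,\cdot)-S_{t_2-t_1}\xi(t_1,\cdot)\|_{L^\infty}\le C\log(2+t_2-t_1)\qquad\text{for }0\le t_1\le t_2 .
\eq
This implies~\eqref{e:cmp}, because $|x_n-\xi_n|\le C$ and $|\xi(0,\cdot)-X_0|\le C$. We may assume that $t_1=0$ and, since the speeds are bounded, that $T:=t_2\ge2$. We use the even probability density
\[
\varphi(s):=\frac2{\pi(1+s^2)^2}.
\]
It has a finite second moment and satisfies $|\varphi'|+|\varphi''|+|(s\varphi)'|\le C\varphi$.

\subsection{A weighted entropy inequality}
Let $X$ be any Lipschitz function on $[0,T]\times\R$ such that $\partial_zX\in I$ and $\partial_tX=V(\partial_zX)$ a.e., and such that $X-\xi$ is bounded from above. Let $r(t)$ be a Lipschitz function with $1\le r\le\sqrt T$ and $|r'|\le1/r$. We set
\[
\zeta(t,z):=\int_\R X(t,z+r(t)s)\varphi(s)\,ds,\qquad u:=\partial_z\zeta\in I,
\]
and write $\zeta_n,u_n$ for the values at $z=n$. Given $n_0\in\Z$ and $k,\Theta>0$, we define
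\begin{gather*}
\chi_n:=\exp\Big(k\Big[\zeta_n-\xi_n-\frac{|n-n_0|}T\Big]\Big),\qquad e_n:=H(w_n,u_n)+m_n,\\
Z:=\sum_n\chi_n,\qquad F:=\sum_n\chi_n\Big(\frac\Theta{r^2}+e_n\Big).
\end{gather*}

\begin{proposition}\label{p:ric}
There is $k_0\in\,]0,1]$ such that, for every $k\in\,]0,k_0]$ and a suitable $\Theta=\Theta_k\ge1$, every solution confined on $[0,T]$ satisfies
\be\label{e:ric}
F'\le-c_k\frac{F^2}Z+C_k\big(r^{-4}+e^{-\lambda t}\big)Z .
\eq
The constants do not depend on $T$, $X$, $r$ or $n_0$.
\end{proposition}

\begin{proof}
{\sc Step 1:} estimates on $\zeta$. At a point $(t,z)$ we set
\[
U(s):=\partial_zX(t,z+rs),\qquad\sigma^2:=\int(U-u)^2\varphi\,ds,\qquad\beta:=\frac\sigma r+\frac1{r^2}.
\]
The functions $s\varphi$, $\varphi'$, $\varphi''$ and $(s\varphi)'$ have integral zero. Hence
\begin{gather*}
\partial_t\zeta=\int V(U)\varphi+r'\!\int(U-u)s\varphi,\qquad
\partial_zu=-\frac1r\int(U-u)\varphi',\qquad\partial_{zz}u=\frac1{r^2}\int(U-u)\varphi'',\\
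\partial_tu=-\frac1r\int[V(U)-V(u)]\varphi'-\frac{r'}r\int(U-u)(s\varphi)' .
\end{gather*}
It follows that $\partial_zu=O(\sigma/r)$, $\partial_{zz}u=O(\sigma/r^2)$ and $\partial_tu-V'(u)\partial_zu=O(\sigma\beta)$. Moreover, $\sigma^2=\min_{p}\int(U-p)^2\varphi$ and $|\varphi'|\le C\varphi$, so $\sigma$ changes by at most a bounded factor when $z$ changes by at most $1$. Using also the uniform concavity of $V$, we obtain
\begin{gather}
\zeta_n'\le V(u_n)-c\sigma_n^2+C\beta_n,\qquad|u_{n\pm1}-u_n|+|\zeta_{n+1}-\zeta_n-u_n|\le C\beta_n,\label{e:z1}\\
u_n'=V(u_{n+1})-V(u_n)+O(\sigma_n\beta_n).\label{e:z2}
\end{gather}
From now on, quantities without an index are evaluated at $n$. We write
\[
d:=w_n-u_n,\qquad g:=V(w_n)-V(u_n),\qquad H:=H(w_n,u_n),\qquad q_n:=q_n(u_n).
\]
The quantities $d,\sigma,\beta,D$ are bounded. By~\eqref{e:id}, \eqref{e:z1} and $1/T\le\beta$, for $k\le1$ we have $|\chi'|\le Ck\chi$ and
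\be\label{e:chi}
\chi'\le k\chi\big[-g-c\sigma^2+C(\beta+\sqrt D)\big],\qquad\chi_n-\chi_{n+1}=\chi\big[kd+O(k\beta+k^2d^2)\big].
\eq
The weights decay exponentially in $n$, which justifies the manipulations of series below.
\step2 the relative entropy. We have $\partial_pH(w_n,u_n)=-V'(u)d$ and
\begin{align*}
q_{n+1}(u_n)-q_{n+1}&=[V(u_{n+1})-V(u_n)]\Big[\xi_{n+1}'-\frac{V(u_n)+V(u_{n+1})}2\Big]\\
&=[V(u_{n+1})-V(u_n)]\big[V'(u)d+O(d^2+\sqrt D+\beta)\big].
\end{align*}
We apply~\eqref{e:ent} with $p=u_n$. By~\eqref{e:z2}, the leading terms cancel and
\be\label{e:rel}
e'\le q_{n+1}-q_n-cD+C\beta\big(d^2+\sigma|d|+\sqrt D+\beta\big)+Ce^{-\lambda t}.
\eq
Next, $q_{n+1}=g^2/2+O\big(|d|(\sqrt D+\beta)+D+\beta^2\big)$. Since $cd^2\le H\le Cd^2$ and $m\le D$, \eqref{e:chi} yields
\be\label{e:main}
\chi'e+(\chi_n-\chi_{n+1})q_{n+1}\le\chi\Big[-kg\Big(H-\frac{dg}2\Big)-ck\sigma^2d^2+Ck\big(kd^4+d^2(\sqrt D+\beta)+D+\beta^2\big)\Big].
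\eq
The number $H-dg/2$ is the integral from $u_n$ to $w_n$ of the difference between $V$ and its chord. By uniform concavity it has the sign of $d$ and modulus at least $c|d|^3$. Therefore
\[
g\Big(H-\frac{dg}2\Big)\ge cd^4 .
\]
We multiply~\eqref{e:rel} by $\chi$, sum by parts and use~\eqref{e:main}. The errors are estimated by
\[
kd^2\sqrt D\le k^{3/2}d^4+k^{1/2}D,\qquad\beta\big(d^2+\sigma|d|+\sqrt D\big)\le k^2\big(d^4+\sigma^2d^2+D\big)+k^{-2}\beta^2 .
\]
If $k_0$ is small and $k\le k_0$, we obtain
\be\label{e:sum1}
\Big(\sum\chi e\Big)'\le\sum\chi\big[-ckd^4-cD+Ck^{-2}\beta^2+Ce^{-\lambda t}\big].
\eq
\step3 the total weight. We have $g=V'(u)d+O(d^2)$ and
\[
\sum V'(u_n)(\chi_n-\chi_{n+1})=\sum\chi_n[V'(u_n)-V'(u_{n-1})]=\sum\chi\,O(\beta).
\]
The second relation in~\eqref{e:chi} thus gives $\sum k\chi g=\sum\chi\,O(\beta+d^2)$. Set $\theta:=\Theta/r^2$, so that $|\theta'|\le2\theta\beta$. The first relation in~\eqref{e:chi} gives
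\be\label{e:sum2}
(\theta Z)'\le\sum\chi\,\theta\big[-ck\sigma^2+C(\beta+d^2+\sqrt D)\big].
\eq
\step4 conclusion. We add~\eqref{e:sum1} and~\eqref{e:sum2}, and recall that $\beta^2\le2\sigma^2r^{-2}+2r^{-4}$. We choose $\Theta$ so large that half of $ck\theta\sigma^2$ absorbs the term $Ck^{-2}\sigma^2r^{-2}$. Applying Young's inequality to $\theta\sigma/r$, $\theta d^2$ and $\theta\sqrt D$, we find
\[
F'\le-c_k\sum\chi(d^4+D)+C_k\big(r^{-4}+e^{-\lambda t}\big)Z .
\]
Finally, $F^2/Z\le\sum\chi(\theta+e)^2\le C_k\sum\chi(r^{-4}+d^4+D)$, and~\eqref{e:ric} follows.
\end{proof}

\subsection{The lower bound}
We apply Proposition~\ref{p:ric} with
\[
k=k_0,\qquad X(t,\cdot)=S_t\xi(0,\cdot),\qquad r^2=1+\min\{t,T-t\}.
\]
Since $e^{-\lambda t}\le Cr^{-4}$ and $Z\le r^2F$, we get $F'\le Cr^{-2}F$, whence $F(T)\le T^CF(0)$. At $t=0$ and $t=T$ we have $r=1$, and so $|\zeta-X|\le C$. Thus $F(0)\le CT$ and
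\[
c\exp\big(k_0[X(T,n_0)-\xi_{n_0}(T)]\big)\le F(T)\le CT^{C+1}.
\]
As $n_0$ is arbitrary, $\xi(T,\cdot)\ge S_T\xi(0,\cdot)-C\log T$.

\subsection{The upper bound}
Fix $z_0\in\R$ and $p\in I$, and set
\[
Y(t,z):=\xi(t,z)-pz-V(p)t,\qquad z(t):=z_0+(T-t)V'(p).
\]
By~\eqref{e:HL}, it suffices to prove that
\be\label{e:up}
Y(T,z(T))-Y(0,z(0))\le C\log T .
\eq
Let $r^2:=r_0^2+\min\{t,T-t\}$, with $r_0\ge1$ to be chosen. We write $s:=(z-z(t))/r$ and $\psi(t,z):=\varphi(s)/r$. Then $\int\psi\,dz=1$ and $|\partial_t\psi|+|\partial_z\psi|\le C\psi/r$. We regard the sequences $w,v,D,A$ as functions of $z$ that are constant on each $[n,n+1[$, and we now set $d:=w-p=\partial_zY$.
\step1 the average of $Y$. The function $M(t):=\int\psi Y\,dz=\int Y(t,z(t)+rs)\varphi(s)\,ds$ satisfies
\[
M'=\int\psi\big[\partial_tY-V'(p)d+r'sd\big]dz .
\]
By~\eqref{e:id}, $\partial_tY(t,z)=\int_0^J\eta_{\lfloor h\rfloor}[v(t,z+h)-V(p)]\,dh$. Transferring this average to $\psi$ and using~\eqref{e:corr}, we get
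\[
\int\psi\,\partial_tY\,dz=\int\psi\Big[V(w)-V(p)+\partial_tA+O\Big(\frac{|d|+\sqrt D}r+|d|\sqrt D+D\Big)\Big]dz .
\]
We integrate in time and integrate the term $\psi\,\partial_tA$ by parts, using the bound on $A$ in~\eqref{e:corr}. Since $V(w)-V(p)-V'(p)d\le-cd^2$, Young's inequality gives
\be\label{e:up1}
M(T)-M(0)\le C+\int_0^T\!\!\int\psi\Big[-cd^2+CD+C\frac{1+s^2}{r^2}\Big]dz\,dt .
\eq
\step2 the dissipation. We multiply~\eqref{e:ent} by $\int_n^{n+1}\psi\,dz$, then sum and integrate by parts. Both $H(w_n,p)+m_n$ and $q_{n+1}(p)$ are $O(d_n^2+D_n)$, so
\be\label{e:up2}
\int_0^T\!\!\int\psi D\,dz\,dt\le C+\frac C{r_0}\int_0^T\!\!\int\psi(d^2+D)\,dz\,dt .
\eq
The constants in~\eqref{e:up1} and~\eqref{e:up2} do not depend on $r_0$. We fix $r_0$ large and conclude that
\[
M(T)-M(0)\le C+C\int_0^Tr^{-2}dt\le C\log T .
\]
At $t=0$ and $t=T$ we have $|M(t)-Y(t,z(t))|\le Cr_0$. This proves~\eqref{e:up}, and hence~\eqref{e:log}. \qed

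\section{Proof of Theorem~\ref{t:stab}}\label{s:stab}
We prove a local statement that also serves for Theorem~\ref{t:conv}. Let $I'$ be a compact interval in the interior of $I$, possibly a point. We set $\gamma:=\operatorname{dist}(I',\partial I)$ and $N:=L+3$. Given $t_0>0$ and $n_0\in\Z$, we define the boxes
\[
Q(R):=\big\{(t,z):\ \max\{0,t_0-R\}\le t\le t_0,\ |z-n_0|\le NR\big\}.
\]

\begin{proposition}\label{p:loc}
There is $\delta_*>0$ with the following property. Let $X$ and $x_n$ be as in Theorem~\ref{t:cmp}, with the solution confined on $[0,t_0]$. Assume that, for some $\by\in I'$, $\delta\in\,]0,\delta_*]$ and $\Lambda\ge\max\{\delta^{-3},\sqrt{t_0}\}$,
\be\label{e:flat}
\Delta\le\delta\qquad\text{and}\qquad|\partial_zX-\by|\le\delta\ \text{ a.e.\ in }Q(\Lambda).
\eq
Then $|w_{n_0}(t_0)-\by|\le C\delta^{1/5}$. In case~\eqref{A} we also have $|v_{n_0}(t_0)-V(\by)|\le C\delta^{1/5}$.
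\end{proposition}

\begin{proof}
We set $R:=1/\delta$, which we may assume large, and $Y(t,z):=\xi(t,z)-\by z-V(\by)t$.
\step1 the case $t_0\le R$. Let $E:=\sum_ne^{-|n-n_0|/R}[H(w_n,\by)+m_n]$. We have $|w_n(0)-\by|\le\delta$ for $|n-n_0|\le R^3$, and so $E(0)\le C\delta$. We sum~\eqref{e:ent} by parts. The terms $D_n/R$ are absorbed by the dissipation, and we get
\[
E'\le\frac CRE+CR\delta^2e^{-\lambda t}.
\]
Hence $E(t_0)\le C\delta$, which implies the conclusion. From now on we assume that $t_0>R$.
\step2 iteration over scales. We set
\[
\Omega(h):=\sup_{(t,z)\in Q(h^2)}\frac{|Y(t,z+h)-Y(t,z)|}h
\]
and claim that
\be\label{e:Om}
\Omega(h)\le\delta+C\frac{\log h}h\qquad\text{for }2\le h\le\frac{\sqrt\Lambda}2 .
\eq
For $\sqrt\Lambda/4\le h\le\sqrt\Lambda/2$ this follows from~\eqref{e:flat}, from $t_0\le\Lambda^2$ and from the bound $|\xi-X|\le C\log(2+t)$ of \S\ref{s:cmp}. By summing over dyadic scales, it remains to show that
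\be\label{e:rec}
\Omega(h)\le\max\{\delta,\Omega(2h)\}+C\frac{\log h}h\qquad\text{for }2\le h\le\frac{\sqrt\Lambda}4 .
\eq
Let $(t,z)\in Q(h^2)$. If $t<h^2$, we compare $\xi$ with $X$ as before.

If $t\ge h^2$, we set $W(z'):=S_{h^2}\xi(t-h^2,\cdot)(z')-\by z'-V(\by)t$. By~\eqref{e:log}, $|Y(t,\cdot)-W|\le C\log h$. For $|z'-z|\le2h$ and $p\in I$, the point $(t-h^2,z'+h^2V'(p))$ lies in $Q(4h^2)$. Formula~\eqref{e:HL} therefore gives
\[
|W(z'+2h)-W(z')|\le2h\,\Omega(2h)\qquad\text{for }|z'-z|\le2h .
\]
Since $W''\le C/h^2$, we also have $W(z'\pm2h)-W(z')\le\pm2hW'(z')+C$ for a.e.\ $z'$. Together, these bounds yield $|W'|\le\Omega(2h)+C/h$ a.e.\ on $[z,z+h]$. This proves~\eqref{e:rec}.
\step3 we show that, for some constant $C_1$,
\be\label{e:osc}
\operatorname*{osc}_{Q(R)}Y\le C_1\log R .
\eq
For $(t,z)\in Q(R)$ we use~\eqref{e:Om} with $h=n_0+2NR-z\in[NR,3NR]$. As $\delta h\le3N$, the oscillation of $Y$ on each time slice of $Q(R)$ is $O(\log R)$. To compare different times, let $t_1:=t_0-R\le t\le t_0$. By~\eqref{e:log} and~\eqref{e:HL},
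\[
Y(t,n_0)=\min_{p\in I}\big\{Y\big(t_1,n_0+(t-t_1)V'(p)\big)+(t-t_1)\ell(p)\big\}+O(\log R),
\]
where $\ell(p):=V(p)+V'(p)(\by-p)-V(\by)$. Since $\ell\ge0$ and $\ell(\by)=0$, we obtain $Y(t,n_0)=Y(t_1,n_0)+O(\log R)$, and~\eqref{e:osc} follows.
\step4 comparison with a weak shock. We restart the solution at time $t_1$. After translations in $t$, $n$ and $x$, we may assume that $t_0=R$, $n_0=0$ and $\xi(R,0)=0$. Set $\Pi_p(t,z):=pz+V(p)(t-R)$. Then~\eqref{e:osc} gives $|\xi-\Pi_{\by}|\le C_1\log R$ on $Q(R)$. We apply Proposition~\ref{p:ric} with $T=R$, $r\equiv\sqrt R$, $k:=\min\{k_0,1/(10C_1)\}$ and the reference function
\[
\widehat X:=\min\big\{\Pi_{\by+1/r},\ \Pi_{\by-1/r},\ \Pi_{p_-}+\gamma R,\ \Pi_{p_+}+\gamma R\big\}.
\]
This function solves the equation a.e., has slopes in $I$ and is concave in $z$. In particular, $\zeta\le\widehat X$. The first two planes give
\[
\widehat X-\xi\le-\frac{|z-(R-t)V'(\by)|}{\sqrt R}+C_1\log R+C\qquad\text{for }|z|\le NR .
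\]
At $z=NR$ we have $\Pi_{p_-}-\Pi_{\by}\le-\gamma(N-L)R=-3\gamma R$, and $\Pi_{p_-}-\xi$ is non-increasing in $z$. Arguing likewise with $p_+$ for $z\le-NR$, we find that $\widehat X-\xi\le-\gamma R$ for $|z|\ge NR$. Consequently
\[
Z\le\bar Z:=CR^{1/2+kC_1}\le CR^{3/5}\qquad\text{on }[0,R].
\]
By~\eqref{e:ric}, the function $\phi:=F/\bar Z$ satisfies $\phi'\le-c\phi^2+CR^{-2}$ on $[R/2,R]$. For a large constant $C'$, the function $C'/(t-R/2)$ is a supersolution of this inequality. Hence $\phi(R)\le2C'/R$, that is,
\be\label{e:FR}
F(R)\le CR^{-2/5}.
\eq
It remains to bound $F(R)$ from below. We have $\widehat X(R,z)\ge\by z-|z|/r-Cz^2/R$, so $\zeta_0(R)\ge-C$ and $\chi_0(R)\ge c$. Also, $|\partial_z\widehat X(R,z)-\by|\le1/r$ for $|z|\le cR$, so $|u_0(R)-\by|\le C/r$. Thus~\eqref{e:FR} gives
\[
|w_0(R)-\by|^2+m_0(R)\le C\delta^{2/5}.
\]
In case~\eqref{A}, $m_0$ controls $[v_0-V(w_0)]^2$, and the proof is complete.
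\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
We take $I'=\{\by\}$ and let $X_0$ be the piecewise affine interpolation of the initial positions. Then~\eqref{e:flat} holds for every $t_0$, $n_0$ and $\Lambda$. If $\delta_0$ is small, the solution is confined for a short time. As long as it is confined, Proposition~\ref{p:loc} and~\eqref{e:id} show that $|w_n-\by|\le C\delta^{1/5}\le\gamma/2$ and, in case~\eqref{A}, that $|v_n-V(w_n)|+|w_n'|\le C\delta^{1/5}\le\delta_1/2$. By continuity in $\ell^\infty$, the solution is confined for all times. The bound on $y_n$ follows from~\eqref{e:inv}, and the bound on $v_n$ from Proposition~\ref{p:loc} or from~\eqref{M}.
\end{proof}

\section{Proof of Theorem~\ref{t:conv}}\label{s:conv}
\subsection{Proof of the rate~\eqref{e:rate}}
The function $X^\ee(t,z):=\ee^{-1}X(\ee t,\ee z)$ is a viscosity solution, and $X^\ee(0,n)=x_n^\ee(0)$. Let $\Lambda:=\varrho/(4N\ee)$. For small $\ee$ we have $\Lambda\ge\max\{\delta_0^{-3},\sqrt{T/\ee}\}$. Moreover, for $0<t_0\le T/\ee$ and $n\in\Z$, the boxes $Q(\Lambda)$ corresponding to $n_0=n,\dots,n+J$ lie in a single square of side $\varrho/\ee$. By~\eqref{e:weak}, they all satisfy~\eqref{e:flat} for $X^\ee$, with $\delta=\delta_0$ and a common value $\by\in I'$.

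If $\delta_0$ is small, the continuation argument used for Theorem~\ref{t:stab} shows that $x^\ee$ is confined on $[0,T/\ee]$. Estimate~\eqref{e:rate} is then~\eqref{e:cmp} in rescaled variables.

\subsection{Strong convergence of the headways}
Let $w^\ee(t,z):=w^\ee_{\lfloor z/\ee\rfloor}(t/\ee)$ and $y:=\partial_zX$. By~\eqref{e:rate}, the functions $\ee\xi^\ee(t/\ee,z/\ee)$ converge uniformly to $X$, and hence their derivatives converge weakly$^*$. The $z$-derivative is $w^\ee$. The $t$-derivative is an average of speeds, and by~\eqref{e:id} it differs from $V(w^\ee)$ by $O(\sqrt{D_n})$, where $n=\lfloor z/\ee\rfloor$.

We multiply~\eqref{e:ent}, for a fixed $p$, by $e^{-\ee|n|}$, sum by parts and integrate in time. This gives
\[
\ee^2\int_0^{T/\ee}\sum_ne^{-\ee|n|}D_n\,dt\le C\ee .
\]
Therefore $w^\ee\rightharpoonup y$ and $V(w^\ee)\rightharpoonup\partial_tX=V(y)$ weakly$^*$. The right-hand side of
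\[
c|w^\ee-y|^2\le V(y)+V'(y)(w^\ee-y)-V(w^\ee)
\]
thus tends weakly$^*$ to $0$, and so $w^\ee\to y$ in $L^2_{\rm loc}$. By~\eqref{e:inv} and the continuity of translations, the headways have the same limit. \qed

\section{Proof of Theorem~\ref{t:cex}}\label{s:cex}
For both models in~\eqref{e:BN}, the equation for the headways of a bounded solution defined for all times is
\be\label{e:y}
y_n'(t)=\int[V(y_{n+1}(t-s))-V(y_n(t-s))]\,\kappa(ds).
\eq

\subsection{Periodic waves beyond the threshold}
{\sc Step 1:} a neutral mode. We set $a:=V'(\by)$ and $\hat\kappa(\omega):=\int e^{-i\omega s}\kappa(ds)$, which never vanishes. Let $G(\omega):=1+i\omega/(a\hat\kappa(\omega))$. Then
\[
|G(\omega)|^2=1+\frac{\omega^2[1-\Gamma(\omega)]}{a^2|\hat\kappa(\omega)|^2},\qquad\Gamma(\omega):=\frac{2a}\omega\int\sin(\omega s)\,\kappa(ds).
\]
For Bando's model $\Gamma(\omega)=2a\tau/(1+\omega^2\tau^2)$, and for Newell's model $\Gamma(\omega)=2a\sin(\omega\tau)/\omega$. Since $2a\tau>1$, in both cases there is a first $\omega_*>0$ with $\Gamma(\omega_*)=1$. It satisfies $\Gamma'(\omega_*)<0$ and $\Gamma(j\omega_*)<1$ for all integers $|j|\ge2$. We choose $\theta_*\in\R$ with $e^{i\theta_*}=G(\omega_*)$.
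\step2 bifurcation. We look for $y_n(t)=\by+\delta h(\theta n+\omega t)$, where $h$ belongs to the space $\mathcal H$ of real $2\pi$-periodic $H^1$ functions with mean zero. Let $\mathcal M_{\theta,\omega}$ be the Fourier multiplier with symbol
\[
M_0:=0,\qquad M_j:=\frac{\hat\kappa(j\omega)(e^{ij\theta}-1)}{ij\omega}\quad(j\ne0).
\]
Equation~\eqref{e:y} becomes
\be\label{e:bif}
h-\mathcal M_{\theta,\omega}\Big[h\int_0^1V'(\by+s\delta h)\,ds\Big]=0 .
\eq
For $\omega$ near $\omega_*$, the first derivatives of $M_j$ in $(\theta,\omega)$ are bounded uniformly in $j$. Hence the left-hand side of~\eqref{e:bif}, with values in $\mathcal H$, and its differential in $(h,\theta,\omega)$ are continuous in $(\delta,h,\theta,\omega)$.

We write $h=\cos+h^\perp$, where $h^\perp$ contains only the modes $|j|\ge2$, and use
\[
1-aM_j=\frac{a\hat\kappa(j\omega)}{ij\omega}\big[G(j\omega)-e^{ij\theta}\big].
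\]
For $\delta=0$, the point $(h^\perp,\theta,\omega)=(0,\theta_*,\omega_*)$ solves~\eqref{e:bif}. There, the differential in $h^\perp$ is invertible on the modes $|j|\ge2$, because $|G(j\omega_*)|>1$ and $M_j\to0$. The differential in $(\theta,\omega)$ is an isomorphism onto the modes $\pm1$, because $|G|'(\omega_*)\ne0$. The implicit function theorem gives a solution for every small $\delta>0$, with $h\to\cos$ as $\delta\to0$. In particular, the amplitude is as small as we wish.
\step3 the mean speed. The speed $v_n(t)$ given by~\eqref{M} is a periodic function of $\theta n+\omega t$ with mean
\[
v_*=\frac1{2\pi}\int_0^{2\pi}V(\by+\delta h(s))\,ds .
\]
Since $V''(\by)\ne0$, Jensen's inequality is strict and $v_*\ne V(\by)$. Let $\Xi$ be a periodic function with $v_n(t)=v_*+\omega\Xi'(\theta n+\omega t)$, and set $x_n(t):=\by n+v_*t+\Xi(\theta n+\omega t)$. By~\eqref{e:y}, the function $x_{n+1}-x_n-y_n$ is constant in time. It has mean zero, so it vanishes. This proves i).

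\subsection{A non-entropic shock below the threshold}
Let $A:=-1/20$ and $B:=3/10$, and define $\Phi$ by $\tanh\Phi(s)=A+B\tanh s$. The numbers $s_1:=\frac12\log\frac{25}{13}$ and $s_2:=\frac12\log\frac95$ satisfy $\tanh s_1=B/(1+A)$, $\tanh s_2=B/(1-A)$ and $s_2=2B\tau$. Hence
\[
\Phi(s)=\text{const}+\frac12\log\frac{\cosh(s+s_1)}{\cosh(s-s_2)}.
\]
We set $y_n(t):=2+\Phi(s)$ with $s=(s_1+s_2)n+2Bt$. Then
\[
y_n'(t)=B\big[\tanh(s+s_1)-\tanh(s-s_2)\big]=V(y_{n+1}(t-\tau))-V(y_n(t-\tau)),
\]
so these are the headways of a solution of Newell's model.

After rescaling, they converge to a single discontinuity between the states $y_\pm$ defined by $\tanh(y_\pm-2)=A\pm B$. Entropy admissibility for $\partial_ty=\partial_zV(y)$ would imply the Lax inequalities, which place the slope of the chord between $V'(y_-)$ and $V'(y_+)$. However, $y_+-y_-=s_1+s_2$, and
\[
\frac{V(y_+)-V(y_-)}{y_+-y_-}=\frac{6}{5\log(45/13)}>0.96>\frac{15}{16}=\max\{V'(y_-),V'(y_+)\}.
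\]
This proves ii). \qed

\begin{thebibliography}{99}
\bibitem{AL} M.~Avellaneda and F.-H.~Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{Bando} M.~Bando, K.~Hasebe, A.~Nakayama, A.~Shibata and Y.~Sugiyama, Dynamical model of traffic congestion and numerical simulation, \emph{Phys. Rev. E} 51 (1995).
\bibitem{BW} P.~Berg and A.~Woods, Traveling waves in an optimal velocity model of freeway traffic, \emph{Phys. Rev. E} 63 (2001).
\bibitem{CGK} F.~Cao, X.~Gong and A.~Keimer, Analysis of the long-term behavior of the ``Bando--follow-the-leader'' car-following model, arXiv:2603.00300.
\bibitem{CD} L.-P.~Chaintron and S.~Daudin, Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton--Jacobi equations, preprint (2025).
\bibitem{CHM} R.~E.~Chandler, R.~Herman and E.~W.~Montroll, Traffic dynamics: studies in car following, \emph{Oper. Res.} 6 (1958).
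\bibitem{CCDKP} G.~M.~Coclite, J.-M.~Coron, N.~De~Nitti, A.~Keimer and L.~Pflug, A general result on the approximation of local conservation laws by nonlocal conservation laws: the singular limit problem for exponential kernels, \emph{Ann. Inst. H. Poincar\'e C} 40 (2023).
\bibitem{CDH} G.~M.~Coclite, N.~De~Nitti and K.~Huang, Singular limit for a class of nonlocal conservation laws via compensated compactness, arXiv:2511.15631.
\bibitem{CCMS} M.~Colombo, G.~Crippa, E.~Marconi and L.~V.~Spinolo, Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2206.03949.
\bibitem{Daf} C.~M.~Dafermos, \emph{Hyperbolic conservation laws in continuum physics}, 4th ed., Springer, 2016.
\bibitem{DOW} C.~De~Lellis, F.~Otto and M.~Westdickenberg, Minimal entropy conditions for Burgers equation, \emph{Quart. Appl. Math.} 62 (2004).
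\bibitem{DFR} M.~Di~Francesco and M.~D.~Rosini, Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit, \emph{Arch. Ration. Mech. Anal.} 217 (2015).
\bibitem{Evans} L.~C.~Evans, \emph{Partial differential equations}, 2nd ed., Amer. Math. Soc., 2010.
\bibitem{Fir} J.~Firozaly, Homogenization of a 1D pursuit law with delay and a counter-example, preprint (2016).
\bibitem{FS} N.~Forcadel and W.~Salazar, Homogenization of second order discrete model and application to traffic flow, \emph{Differential Integral Equations} 28 (2015).
\bibitem{GSW} I.~Gasser, G.~Sirito and B.~Werner, Bifurcation analysis of a class of `car following' traffic models, \emph{Phys. D} 197 (2004).
\bibitem{HR} H.~Holden and N.~H.~Risebro, The continuum limit of non-local Follow-the-Leader models, \emph{ESAIM Math. Model. Numer. Anal.} 58 (2024).
\bibitem{JWZ} R.~Jiang, Q.~Wu and Z.~Zhu, Full velocity difference model for a car-following theory, \emph{Phys. Rev. E} 64 (2001).
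\bibitem{KP} A.~Keimer and L.~Pflug, Nonlocal approximation principle for entropy solutions of scalar conservation laws, arXiv:2605.00635.
\bibitem{LW} M.~J.~Lighthill and G.~B.~Whitham, On kinematic waves II. A theory of traffic flow on long crowded roads, \emph{Proc. Roy. Soc. London A} 229 (1955).
\bibitem{MP} \emph{Many-particle limit of a second-order nonlocal car-following model}, preprint, arXiv:2612.07260.
\bibitem{Moser} J.~Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964).
\bibitem{Newell} G.~F.~Newell, Nonlinear effects in the dynamics of car following, \emph{Oper. Res.} 9 (1961).
\bibitem{Panov} E.~Yu.~Panov, Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy, \emph{Math. Notes} 55 (1994).
\bibitem{R} P.~I.~Richards, Shock waves on the highway, \emph{Oper. Res.} 4 (1956).
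\bibitem{SH} D.~Swaroop and J.~K.~Hedrick, String stability of interconnected systems, \emph{IEEE Trans. Automat. Control} 41 (1996).
\bibitem{THH} M.~Treiber, A.~Hennecke and D.~Helbing, Congested traffic states in empirical observations and microscopic simulations, \emph{Phys. Rev. E} 62 (2000).
\bibitem{TK} Y.~Tutiya and M.~Kanai, Exact shock solution of a coupled system of delay differential equations: a car-following model, \emph{J. Phys. Soc. Japan} 76 (2007).
\bibitem{Wagner} D.~H.~Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, \emph{J. Differential Equations} 68 (1987).
\bibitem{Wilson} R.~E.~Wilson, Mechanisms for spatio-temporal pattern formation in highway traffic models, \emph{Philos. Trans. Roy. Soc. A} 366 (2008).
\end{thebibliography}
\end{document}
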